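# Inside–outside duality for classical transmission eigenvalues: an index formula, complete duality, and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Audibert, Chesnel and Haddar showed that scattering phases detect every transmission eigenvalue when the background has the artificial index $\rho/k^2$. We prove an exact formula for the number of detecting phases, valid for any background when the contrast has one sign. For the physical background, every real transmission eigenvalue is detected, with its multiplicity and eigenspace, in homogeneous star-shaped scatterers. This yields a Weyl law for their real transmission eigenvalues. Complete detection also holds for generic indices on arbitrary domains. It does not hold for all media: we construct a smooth medium with a simple eigenvalue that no phase detects. For artificial backgrounds we obtain multiplicities and eigenspaces, assuming a sign of the contrast only near the boundary.

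## 1. Setting and previous results

Let $D\subset\mathbb R^3$ be a bounded connected Lipschitz domain with $\mathbb R^3\setminus\overline D$ connected. The index $n$ and the background index $n_b$ are real functions in $L^\infty(D)$, extended by $1$, with $\operatorname{ess\,inf}n>0$. The background may depend on the wavenumber $k>0$. The *classical* problem is $n_b=1$.

Let $S=I+\frac{ik}{2\pi}F$ and $S_b=I+\frac{ik}{2\pi}F_b$ be the unitary scattering operators, where $F,F_b$ are the far field operators. Set $\mathscr S=S_b^*S$ and
$$V=k^2n,\quad V_b=k^2n_b,\quad q=V-V_b,\quad L=\Delta+V,\quad L_b=\Delta+V_b .$$
A *configuration* is a triple $p=(k,V,V_b)$, normed in $\mathbb R\times L^\infty\times L^\infty$. Define
$$E(p)=\{v\in L^2(D): L_bv=0\text{ and }L(v+w)=0\text{ for some }w\in H_0^2(D)\}.$$
We write $u=v+w$ and $m(p)=\dim E(p)$. For given $n$ and $n_b$, a number $k>0$ is a *transmission eigenvalue* (TE) if its multiplicity $m(k)$ is positive.

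Let $\sigma\in\{1,-1\}$. We call $p$ *admissible*, with sign $\sigma$, if $\sigma q\ge\alpha>0$ a.e. outside some compact subset of $D$. We call it *definite* if this holds a.e. in $D$. In the classical problem these are properties of $n$ alone.

Write the eigenvalues of $\mathscr S$ as $e^{i\sigma\delta}$, with *phases* $\delta\in[0,2\pi)$. If $p_0$ is admissible, some interval $[\theta,2\pi)$ contains no phase of $\mathscr S(p_0)$ (see §3). For $p$ near $p_0$, the phases in $(\theta,2\pi)$ are called *escaping*. They tend to $2\pi$ as $p\to p_0$. Let $\nu(p)$ be their number, with multiplicity.

When $k$ varies and the TEs do not accumulate at $k_0$, this number takes a constant value $\nu^-$ just below $k_0$ and a constant value $\nu^+$ just above. We say that $k_0$ is *detected* if $\nu^-+\nu^+>0$.

For planar Dirichlet obstacles, every interior eigenvalue is detected with its multiplicity [EP]. For penetrable media, the best results I know are the following.

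* **Kirsch and Lechleiter [KL]** treat the definite classical problem. A detected number is a TE. The converse holds if a certain derivative is nonzero. They verify this for the first TE when $n$ is close to a sufficiently large or small constant.
* **Lakshtanov and Vainberg [LV]** treat the admissible classical problem with smooth $n$ and $C^2$ boundary. They prove $\nu^\pm\le m$, and a signature formula for $\nu^--\nu^+$ when the geometric and algebraic multiplicities agree. They also prove a Weyl law for the *signed* count $\sum(\nu^--\nu^+)$, which bounds the number of real TEs from below. For the homogeneous ball, Pham and Stefanov [PS] found the asymptotics of the unsigned count.
* **Audibert, Chesnel and Haddar [ACH, Theorems 7.1 and 7.2]** treat definite configurations with $n_b=\rho/k^2$ and $\rho$ constant. They show that $k_0$ is a TE if and only if at least one phase escapes. They recover one eigenfunction along a subsequence. Their proof of detection needs the equation $L_bv=0$ to be independent of $k$, which excludes the classical problem.
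* **Haddar, Khenissi and Mansouri [HKM]** prove a fixed-frequency characterization of another modified spectrum.

## 2. New results

Let $(\cdot,\cdot)$ be the $L^2$ inner product. Let $\operatorname{ind}$ denote the largest dimension of a subspace on which a Hermitian form is negative definite. For definite $p$, consider the usual fourth-order form (cf. [PäS])
$$a_p(w)=\int_D|q|^{-1}|L_bw|^2+\sigma(L_bw,w),\qquad w\in H_0^2(D),$$
and put
$$\iota(p)=\operatorname{ind}a_p,\qquad J(p)=\iota(p)+m(p).$$

**Theorem 1 (index formula).** *If $p_0$ is definite, then for all $p$ near $p_0$,*
$$\nu(p)=J(p_0)-J(p).$$

No nondegeneracy is assumed. In the next statements, $\chi\in L^\infty(D)$ is any fixed nonnegative function that is positive a.e. on some ball.

**Theorem 2 (the classical problem).** *Let $n_b=1$.*

*(a) Let $n$ be definite. Suppose that for every $0<t<1$,*
$$tD\subset D,\qquad |n(tx)-1|\ge|n(x)-1|\quad\text{for a.e. }x\in D.$$
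*Then $(\nu^-,\nu^+)=(m,0)$ at every $k_0>0$. Moreover,*
$$\sum_{0<k_0\le k}m(k_0)\sim\frac{k^3}{6\pi^2}\int_D|n^{3/2}-1|\qquad(k\to\infty).$$

*(b) For every $D$ and every definite $n$, the smallest TE has $(\nu^-,\nu^+)=(m,0)$.*

*(c) For every $D$ and $n$, there is a countable set $\mathcal T\subset\mathbb R$ with the following property. If $\tau\notin\mathcal T$ and $n+\tau\chi$ is admissible, then every TE of $n+\tau\chi$ has $(\nu^-,\nu^+)=(m,0)$ or $(0,m)$.*

Part (a) covers every positive constant $n\ne1$ on every star-shaped Lipschitz domain. There, $k_0$ is a TE if and only if the largest phase tends to $2\pi$ as $k\nearrow k_0$. Part (c) covers all but countably many constant indices on any domain. Neither statement extends to all media.

**Theorem 3 (counterexamples).** *There is a $C^\infty$ domain $D$, connected and with connected complement, on which the classical problem has the following properties.*

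*(a) For some constant $n>1$, there is a TE with $(\nu^-,\nu^+)=(0,m)$.*

*(b) For some $n\in C^\infty(\overline D)$ with $\min n>1$, there is a TE with $m=1$ and $\nu^-=\nu^+=0$.*

Part (b) also disproves the relation $\nu^-+\nu^+\equiv m\pmod 2$, asserted in a remark after Theorem 1.3 in the arXiv version of [LV]. It is consistent with the theorems of that paper.

The last two theorems strengthen the results of [ACH] for artificial backgrounds.

**Theorem 4 (artificial backgrounds).**

*(a) Let $k\mapsto V_b(k)\in L^\infty(D)$ be $C^1$ with $\partial_kV_b\le0$, for example $n_b=\rho(x)/k^2$. If the configuration at $k_0$ is admissible, then the TEs do not accumulate at $k_0$. We have $(\nu^-,\nu^+)=(m,0)$ for $\sigma=1$, and $(\nu^-,\nu^+)=(0,m)$ for $\sigma=-1$.*

*(b) Let $p_0=(k,V,V_b)$ be admissible and $p_t=(k,V,V_b+\sigma t\chi)$. Then $\nu(p_t)=m(p_0)$ for all small $t>0$.*

By (b), even the eigenvalue in Theorem 3(b) is revealed by varying the background on one small ball.

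Let $u_b(\cdot,d)$ be the total background field for the incident wave $e^{ikd\cdot x}$. Define $H:L^2(\mathbb S^2)\to L^2(D)$ by
$$Hg=\frac{\sqrt k}{4\pi}\int_{\mathbb S^2}g(d)\,u_b(\cdot,d)\,ds(d).$$

**Theorem 5 (eigenspaces).** *Let $p_0$ be admissible and $p$ near $p_0$. Let $Y(p)$ be the image under $H$ of the span of the eigenvectors with escaping phases. Then $\dim Y(p)=\nu(p)$ and*
$$\operatorname{dist}(y,E(p_0))\le C\|p-p_0\|^{1/2}\|y\|\qquad(y\in Y(p)).$$
*Whenever $\nu(p)=m(p_0)$, the orthogonal projections onto $Y(p)$ and $E(p_0)$ therefore differ by $O(\|p-p_0\|^{1/2})$.*

## 3. Counting phases

### Standard facts

For $f\in L^2(D)$, let $Rf$ be the restriction to $D$ of the outgoing solution of $L\psi=-f$ in $\mathbb R^3$. Define $R_b$ in the same way from $L_b$. Both operators are bounded from $L^2(D)$ to $H^2(D)$, hence compact on $L^2(D)$. Extension by zero gives
$$R(-Lw)=w=R_b(-L_bw)\qquad(w\in H_0^2(D)).\tag{1}$$
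So $L$ and $L_b$ are bounded below on $H_0^2(D)$. In particular, $v\in E$ determines $w$, and $u\ne0$ if $v\ne0$.

Put $\mathcal N=\{v\in L^2(D):L_bv=0\}$. Then $\mathcal N^\perp=L_bH_0^2(D)$. The orthogonal projection onto $\mathcal N$ is $P=I-L_b(L_b^*L_b)^{-1}L_b^*$, where $L_b$ acts from $H_0^2$ to $L^2$.

We use the following facts from [ACH, §4 and Proposition 5.1]; see also [LL]. They require no sign condition. The operator $H$ is compact and injective, its range is dense in $\mathcal N$, and
$$\mathscr S=I+2iH^*TH,\qquad T=q+qRq.\tag{2}$$
Also $H^*f=\sqrt k\,S_b^*\psi^\infty$, where $\psi^\infty$ is the far field of the outgoing solution of $L_b\psi=-f$.

Green's formula gives $\operatorname{Im}(R_bf,f)=k\|\psi^\infty\|^2$. The resolvent identity gives $Rq=R_bT$. Hence
$$\operatorname{Im}R_b=HH^*,\qquad T=q(I+R_bT).\tag{3}$$
By the Lippmann–Schwinger equation, $R,R_b,H,T$ and $\mathscr S$ depend real-analytically on $p$ in operator norm. So does $P$, by its formula.

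Set $G=H^*T$. For $f=Tv$, (3) gives $(Tv,v)=\int q|v+R_bf|^2-(f,R_bf)$. Therefore $\operatorname{Im}T=G^*G$. We also have
$$E=\mathcal N\cap\ker G.\tag{4}$$
Indeed, if $v\in E$, then $w=Rqv$ by (1), so $Tv=qu=-L_bw\in\ker H^*$. Conversely, let $v\in\mathcal N$ and $Gv=0$. Then $Tv=-L_bw$ for some $w\in H_0^2$. By (1) and (3), $-L_bw=q(v+w)$, so $L(v+w)=0$.

### A self-adjoint operator that counts phases

For $\theta\in(0,2\pi)$, put $s=-\cot(\theta/2)$ and
$$B(p)=P(\sigma\operatorname{Re}T+sG^*G)P+(I-P).$$
The next lemma is a counting version of the variational principle of [EP, KL].

**Lemma 6.** *Let $p$ be admissible. Then $B(p)$ is a compact perturbation of a coercive operator, and $\operatorname{ind}B(p)$ is the number of phases in $(\theta,2\pi)$. If $\theta$ is not a phase, then $\ker B(p)=E(p)$.*

*Proof.* Write $\sigma q=q_1+q_2$, where $q_1\ge\alpha$ and $q_2$ is bounded with compact support in $D$. Interior elliptic regularity makes $q_2P$ compact. So $B$ differs from $Pq_1P+I-P$ by a compact operator.

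By (2), the compact normal operator $\mathcal F=H^*TH$ has an orthonormal eigenbasis $(g_j)$ with eigenvalues $\sigma e^{i\sigma\delta_j/2}\sin(\delta_j/2)$. For $g=\sum c_jg_j$,
$$(BHg,Hg)=\sum_j\sin\frac{\delta_j}2\Big(\cos\frac{\delta_j}2+s\sin\frac{\delta_j}2\Big)|c_j|^2.\tag{5}$$
The $j$th coefficient is negative exactly when $\delta_j>\theta$. Restricting a bounded form to a dense subspace does not change its index. This proves the counting statement.

If $v\in E$, then $Gv=0$ and $(\operatorname{Re}T)v=Tv\in\mathcal N^\perp$, so $Bv=0$. Conversely, let $Bv=0$. Then $v\in\mathcal N$. Apply $H^*$ and use $\operatorname{Re}T=T-iG^*G$. For $g=Gv$ this gives
$$\sigma g+(s-i\sigma)\mathcal F^*g=0,\qquad\text{that is,}\qquad \mathcal F^*g=\sigma e^{-i\sigma\theta/2}\sin(\theta/2)\,g.$$
Since $\theta$ is not a phase, $g=0$. By (4), $v\in E$. ∎

Fix an admissible $p_0$. By Lemma 6, only finitely many phases exceed any given positive number. So we can fix $\theta$ such that $[\theta,2\pi)$ contains none. Then $B(p_0)\ge0$, its kernel is $E(p_0)$, and
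$$(B(p_0)y,y)\ge c\operatorname{dist}(y,E(p_0))^2.\tag{6}$$

By norm continuity of $\mathscr S$, each compact subinterval of $[\theta,2\pi)$ is free of phases for $p$ near enough to $p_0$. Thus the escaping phases tend to $2\pi$, and near $p_0$ their number does not depend on $\theta$.

For such $p$, the operator $B(p)$ has $m(p_0)$ eigenvalues near zero, and the rest of its spectrum lies above $c/2$. Exactly $\nu(p)$ of the small eigenvalues are negative, and exactly $m(p)$ vanish. In particular, $\nu$ is locally constant where $m=0$. This justifies the definitions in §1.

**Proof of Theorem 5.** Injectivity of $H$ gives the dimension. For $y\in Y(p)$, (5) gives $(B(p)y,y)\le0$. By (6),
$$c\operatorname{dist}(y,E(p_0))^2\le((B(p_0)-B(p))y,y)\le C\|p-p_0\|\,\|y\|^2.\qquad∎$$

## 4. Artificial backgrounds and generic media

Let $p_t$ be a $C^1$ path through an admissible $p_0$, and let dots denote derivatives at $t=0$. Define the *crossing form* on $E(p_0)$ by
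$$\Gamma(v)=\int_D\dot V|u|^2-\dot V_b|v|^2 .$$
Special cases of this form appear in [KL, LV, ACH].

**Lemma 7.** *For every $s$ and every $v\in E(p_0)$, we have $(\dot Bv,v)=\sigma\Gamma(v)$. If $\Gamma$ is nondegenerate, then for small $t\ne0$,*
$$m(p_t)=0,\qquad\nu(p_t)=\operatorname{ind}(t\sigma\Gamma).$$

*Proof.* In any configuration, take $y\in\mathcal N$ and $w\in H_0^2$, and put $r=qy+Lw$. Then $Rqy=Rr+w$ and $(Rr,Lw)=-(r,w)$. Substituting into $(Ty,y)=(qy,y)+(Rqy,qy)$ gives
$$(Ty,y)=\int q|y+w|^2+(L_bw,w)+(Rr,r).\tag{7}$$

Apply this at $p_t$, with $y=v_t:=P(p_t)v$ and the fixed function $w=u-v$. The quantities $r$, $G(p_t)v_t$ and $v-v_t$ are all $O(t)$. Hence
$$\sigma(\dot Bv,v)=\int\dot q|u|^2+2\operatorname{Re}(qu,\dot v)+\int\dot V_b|w|^2 .$$
Differentiating $((\Delta+V_b(t))w,v_t)=0$ gives $(qu,\dot v)=-(L_bw,\dot v)=(\dot V_bw,v)$. Since $|w|^2+2\operatorname{Re}(w\bar v)=|u|^2-|v|^2$, the right side equals $\Gamma(v)$.

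By first-order perturbation theory [K], the small eigenvalues of $B(p_t)$ are $t\gamma_j+o(t)$, where $\gamma_j$ are the eigenvalues of $\sigma\Gamma$. The remaining claims follow from §3. ∎

**Proof of Theorem 4.** In (a), $\Gamma(v)\ge2k_0\int n|u|^2>0$ for $v\ne0$. In (b), $\sigma\Gamma(v)=-\int\chi|v|^2<0$ for $v\neq0$, by unique continuation. Apply Lemma 7. ∎

**Proof of Theorem 2(c).** Consider $p(k,\tau)=(k,k^2(n+\tau\chi),k^2)$. Let $\Gamma_k$ and $\Gamma_\tau$ be the crossing forms in the two coordinate directions. By unique continuation, $\Gamma_\tau(v)=k^2\int\chi|u|^2$ is positive definite.

Call an admissible point $(k,\tau)$ *bad* if $m>0$ there and $\Gamma_k$ is neither positive nor negative definite. By Lemma 7, it suffices to show that there are countably many bad points. It is enough to prove this near each admissible point $(k_0,\tau_0)$ with $m>0$.

Choose a real-analytic orthonormal basis of the spectral subspace for the small eigenvalues of $B$. In this basis $B$ is a real-analytic Hermitian matrix $M(k,\tau)$, with $M(k_0,\tau_0)=0$. By Lemmas 6 and 7, at every nearby point $\ker M$ represents $E$. The compressions of $\partial_kM$ and $\partial_\tau M$ to $\ker M$ represent $\sigma\Gamma_k$ and $\sigma\Gamma_\tau$.

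In particular, $\det M(k_0,\cdot)\not\equiv0$. Apply Weierstrass preparation in $\tau$ to $\det M$, and remove repeated factors. The resulting polynomial has nonzero discriminant for small $|k-k_0|>0$. Thus, apart from $(k_0,\tau_0)$, the nearby zeros of $\det M$ form finitely many analytic graphs $\tau=\varphi(k)$ over open intervals ending at $k_0$.

On each graph, $\operatorname{rank}M$ is constant outside a discrete set. At the remaining points, each kernel vector extends to a smooth kernel vector $x(k)$ along the graph. Differentiating $M(k,\varphi(k))x(k)=0$ and pairing with $x(k)$ gives
$$\Gamma_k=-\varphi'(k)\,\Gamma_\tau .$$
So these points are bad only if $\varphi'(k)=0$.

No $\varphi$ is constant, because the TEs of a fixed admissible classical medium are discrete (see [S] and [CV, §2.2]). The zeros of $\varphi'$ are therefore discrete, and the bad set is countable. Let $\mathcal T$ be its projection on the $\tau$-axis. ∎

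This first-order method cannot prove Theorem 2(a). On the unit ball with $n=4$ and $k=\pi$, the eigenpair $v=\sin(\pi|x|)/|x|$, $u=\sin(2\pi|x|)/(2|x|)$ has $\Gamma_k(v)=0$. Theorem 1 handles such degenerate crossings.

## 5. The index formula and star-shaped media

We need a standard fact about indefinite forms (cf. [M]).

**Lemma 8.** *Let $A$ be a bounded invertible self-adjoint operator that is coercive up to a compact perturbation. For a closed subspace $X$, let $X'=A^{-1}(X^\perp)$ be its $A$-orthogonal complement. Then*
$$\operatorname{ind}A=\operatorname{ind}A|_X+\operatorname{ind}A|_{X'}+\dim(X\cap X').$$

*Proof.* We have $X''=X$. The finite-dimensional space $X_0=X\cap X'$ is the kernel of the form on both $X$ and $X'$. Choose closed complements $X_1$ and $X_2$ of $X_0$ in $X$ and $X'$. They are $A$-orthogonal, and the form is nondegenerate on each.

By the Fredholm alternative, the whole space is an $A$-orthogonal direct sum $X_1\dotplus X_2\dotplus X_3$. The form is nondegenerate on $X_3$, and $X_0\subset X_3$. A vector of $X_3$ that is $A$-orthogonal to $X_0$ lies in $X'\cap X''=X_0$. So $X_0$ is its own $A$-orthogonal complement in $X_3$. Hence $\dim X_3=2\dim X_0$, and the index on $X_3$ is $\dim X_0$. ∎

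**Proof of Theorem 1.** Fix $\theta$ for $p_0$ as in §3, and let $p$ be near $p_0$. By (3), $(q^{-1}-R_b)T=I$. Since $q^{-1}-R_b$ is Fredholm of index zero, it is the inverse of $T$. Define
$$A(p)=\sigma(q^{-1}-\operatorname{Re}R_b)+sHH^*=\sigma T^{-1}+(s+i\sigma)HH^*.\tag{8}$$
This is a Birman–Schwinger operator of the kind used by Pushnitski [P] for the spectral flow of scattering matrices. It is self-adjoint and coercive up to a compact perturbation, and
$$T^*AT=\sigma\operatorname{Re}T+sG^*G.\tag{9}$$

We first show that $A$ is invertible. Suppose $Af=0$ and put $v=T^{-1}f$. By (8), $v\in\mathcal N$. By (9), $Bv=0$, so $v\in E$ by Lemma 6. Then $H^*f=Gv=0$, and (8) gives $v=0$.

Thus $A(p)$ is invertible and norm continuous near $p_0$, so its index is constant there. Apply Lemma 8 with $X=\mathcal N^\perp=\ker H^*$.

* For $f=-L_bw\in X$, (1) gives $(Af,f)=a_p(w)$. So the index on $X$ is $\iota(p)$.
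* By (8), $X'=T\mathcal N$. By (9) and Lemma 6, the index on $X'$ is $\nu(p)$.
* By (4), $X\cap X'=T(E(p))$, which has dimension $m(p)$.

Hence $J(p)+\nu(p)$ is constant near $p_0$. Since $\nu(p_0)=0$, the theorem follows. ∎

The form $a_p$ is coercive up to a compact perturbation, and $a_p(w,\phi)=\sigma(q^{-1}Lw,L_b\phi)$. So $w\mapsto-q^{-1}Lw$ maps its kernel bijectively onto $E(p)$. Consequently $J(p)$ is the largest dimension of a subspace on which $a_p\le0$.

For the rest of the paper, $n_b=1$ and $n$ is definite. The form $k^2a_k$ is polynomial in $k^2$. Its constant term $\int|n-1|^{-1}|\Delta w|^2$ is coercive, and its other coefficients are compact. Hence $J(k)=0$ for small $k$, and the TEs are discrete by the analytic Fredholm theorem. The function $J$ is constant between TEs. Theorem 1 reads
$$J(k_0\pm0)=J(k_0)-\nu^\pm.\tag{10}$$

**Proof of Theorem 2(b).** Below the smallest TE $k_0$, we have $J=0$, so $a_k>0$. By continuity $a_{k_0}\ge0$, so $J(k_0)=m$. Now (10) gives $\nu^-=m$. Thus the first TE is always detected from the left with its full multiplicity.

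By (10), $\nu^+=m-J(k_0+0)$. This vanishes exactly when all $m$ null eigenvalues of $a_{k_0}$ become negative to the right of $k_0$. It does so in the settings of (a) and (c). **Outside those settings, only the equality $\nu^-=m$ in (b) is claimed.** The equality $\nu^+=0$ can fail at a tangency, and it is not used below. ∎

**Proof of Theorem 2(a).** Let $k<k'$ and $t=k/k'$. For $w\in H_0^2(D)$, the function $w_t(x)=w(x/t)$ lies in $H_0^2(tD)\subset H_0^2(D)$. A change of variables gives
$$a_{k'}(w_t)=t\left[\int_D\frac{|(\Delta+k^2)w|^2}{k^2|n(tx)-1|}\,dx+\sigma((\Delta+k^2)w,w)\right]\le t\,a_k(w).$$
Hence both $\iota$ and $J$ are nondecreasing. By (10),
$$0\le\nu^+=J(k_0)-J(k_0+0)\le0,\qquad \nu^-=m+\iota(k_0)-\iota(k_0-0)\ge m.$$
Since $\nu^-\le m$ by §3, we get $(\nu^-,\nu^+)=(m,0)$. It follows that $J(k)=\sum_{k_0\le k}m(k_0)$. The next proposition completes the proof. ∎

## 6. The Weyl law

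**Proposition 9.** *For every $D$ and every definite $n$, both $\iota(k)$ and $J(k)$ are asymptotic to $Wk^3$, where $W=\frac1{6\pi^2}\int_D|n^{3/2}-1|$.*

*Proof. Upper bound.* Put $V_-=\min(V,V_b)$ and $V_+=\max(V,V_b)$. Then
$$a_k(w)=\int|q|^{-1}(\Delta+V_-)w\,\overline{(\Delta+V_+)w}.$$
Let $(\phi_j)$ be an orthonormal basis of $L^2(D,|q|dx)$ consisting of Dirichlet eigenfunctions, $-(\Delta+V_-)\phi_j=\mu_j|q|\phi_j$. For $w=\sum c_j\phi_j\in H_0^2$, we have $a_k(w)=\sum\mu_j(\mu_j-1)|c_j|^2$. Therefore
$$J(k)\le\#\{j:\mu_j\le1\}-\#\{j:\mu_j<0\}.$$
The first term counts the nonpositive Dirichlet eigenvalues of $-\Delta-V_+$. The second counts the negative ones of $-\Delta-V_-$.

For a bounded, uniformly positive weight $\varrho$, the number of Dirichlet eigenvalues $\lambda\le k^2$ of $-\Delta\phi=\lambda\varrho\phi$ is asymptotic to $\frac{k^3}{6\pi^2}\int\varrho^{3/2}$ [BS]. Taking $\varrho=n$ and $\varrho=1$ gives $J(k)\le Wk^3+o(k^3)$.

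*Lower bound.* Put $h=1/|n-1|$ and $Z=1+k^{-2}\Delta$, and fix a small $\eta>0$. For a cube $Q\subset D$, let $h_Q$ be the mean of $h$ over $Q$, and put $n_Q=1+\sigma/h_Q$. Below, $c$ and $C$ depend only on the bounds for $n$ and $h$.

Let $Y_Q$ be the span of the $Q$-periodic exponentials $e^{i\xi\cdot x}$ for which $|\xi|^2/k^2$ lies between $1$ and $n_Q$, at distance at least $\eta$ from both. For large $k$, lattice point counting gives
$$\frac{|Q|k^3}{6\pi^2}\big(|n_Q^{3/2}-1|-C\eta\big)\le\dim Y_Q\le C|Q|k^3 .$$
On these exponentials, $h_QZ^2+\sigma Z$ acts by the factor
$$h_Q(1-|\xi|^2/k^2)(n_Q-|\xi|^2/k^2)\le-c\eta^2.$$

Take $\zeta\in C_c^\infty(Q)$ with $0\le\zeta\le1$, and put $\omega=|h-h_Q|+1-\zeta^2$. For $y\in Y_Q$ we have $\|Z(\zeta y)-\zeta Zy\|=O(k^{-1})\|y\|$, with norms in $L^2(Q)$. Thus
$$k^{-2}a_k(\zeta y)\le\big(-c\eta^2+O(k^{-1})\big)\|y\|^2+e(y),\qquad e(y)=C\int_Q\omega\,(|Zy|^2+|y|^2).$$

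The exponentials have constant modulus, so the nonnegative form $e$ has trace at most $Ck^3\int_Q\omega$ on $Y_Q$. Hence $e(y)\le\frac12c\eta^2\|y\|^2$ on a subspace of codimension at most $C\eta^{-2}k^3\int_Q\omega$. For large $k$, the form $y\mapsto a_k(\zeta y)$ is negative definite on this subspace.

Sum over the cubes of a grid that lie in $D$; the supports are disjoint. Letting $k\to\infty$ and then $\zeta\to1$ gives
$$\liminf_{k\to\infty}\frac{\iota(k)}{k^3}\ge\sum_Q\left[\frac{|Q|}{6\pi^2}\big(|n_Q^{3/2}-1|-C\eta\big)-C\eta^{-2}\int_Q|h-h_Q|\right].$$
As the mesh tends to zero, the step functions with values $h_Q$ converge to $h$ in $L^1(D)$. Finally let $\eta\to0$. Since $\iota\le J$, both asymptotics follow. ∎

## 7. Proof of Theorem 3

### A domain on which $J$ is not monotone

Take $n=5/4$. Then
$$\frac{k^2}4a_k(w)=\big\|(\Delta+\tfrac98k^2)w\big\|^2-\frac{k^4}{64}\|w\|^2 .$$
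For $k_1=\sqrt{8/3}$ and $k_2=2$, the right sides are
$$b_1(w)=\|(\Delta+3)w\|^2-\tfrac19\|w\|^2,\qquad b_2(w)=\|(\Delta+\tfrac92)w\|^2-\tfrac14\|w\|^2 .$$
We construct $D$ so that, on $H_0^2(D)$, the form $b_1$ takes a negative value and $b_2$ is positive definite.

*Step 1: a grid of planes.* Let $\Pi$ be the union of the planes $x_i\in\pi\mathbb Z$, $i=1,2,3$. Choose a nonzero $\zeta\in C_c^\infty((-\pi,\pi)^3)$ and set
$$w_*(x)=\zeta(x/N)\sin x_1\sin x_2\sin x_3 .$$
Then $\|(\Delta+3)w_*\|=O(N^{-1})\|w_*\|$. Fix an integer $N$ with $b_1(w_*)<0$, and put $Q=(-N\pi,N\pi)^3$. Note that $w_*$ vanishes on $\Pi$.

The Dirichlet spectrum of a cube of side $\pi$ lies in $\{3\}\cup[6,\infty)$. Applying this in each cell gives
$$b_2(w)\ge2\|w\|^2\quad\text{for every }w\in H_0^2(Q)\text{ vanishing on }\Pi.\tag{11}$$

*Step 2: replacing the planes by finitely many lines.* Consider the lines
$$\{(\pi l,a,t)\}_{t\in\mathbb R},\qquad\{(t,\pi l,a)\}_{t\in\mathbb R},\qquad\{(a,t,\pi l)\}_{t\in\mathbb R},$$
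with $l\in\mathbb Z$ and $a\in\mathbb Q\setminus\{0\}$. They are pairwise disjoint, and their union is dense in $\Pi$. Enumerate them, and let $\Lambda_j$ be the union of the first $j$.

For some $j$, the form $b_2$ is positive definite on $\{w\in H_0^2(Q):w=0\text{ on }\Lambda_j\cap Q\}$. Otherwise there would be such functions $w_j$ for every $j$, with $\|w_j\|=1$ and $b_2(w_j)\le0$. They are bounded in $H^2(Q)$, which embeds compactly in $C(\overline Q)$. A subsequence therefore converges weakly in $H^2$ and uniformly. Its limit has norm one, vanishes on $\Pi$, and satisfies $b_2\le0$. This contradicts (11). Fix such a $j$ and put $\Lambda=\Lambda_j$.

*Step 3: cutting off near the lines.* Let $r=\operatorname{dist}(x,\Lambda)$. Choose a smooth function $\vartheta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set $\vartheta_\varepsilon=\vartheta(\log r/\log\varepsilon)$.

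For small $\varepsilon$, this function is smooth, vanishes for $r\le\varepsilon^2$, and equals $1$ for $r\ge\varepsilon$. Its derivatives of order $i=1,2$ are bounded by $Cr^{-i}/|\log\varepsilon|$. Since $|w_*|\le Cr$,
$$\|(1-\vartheta_\varepsilon)w_*\|_{H^2}^2\le C\varepsilon^2+\frac C{|\log\varepsilon|^2}\int_{\varepsilon^2}^{\varepsilon}\frac{dr}r\longrightarrow0 .$$
So some $\tilde w\in C_c^\infty(Q\setminus\Lambda)$ has $b_1(\tilde w)<0$.

The open set $Q\setminus\Lambda$ is connected. Choose a smooth connected domain $D'\Subset Q\setminus\Lambda$ containing $\operatorname{supp}\tilde w$. Obtain $D$ by filling in the bounded components of its complement. The complement of $Q\setminus\Lambda$ is connected and unbounded, so we still have $D\subset Q\setminus\Lambda$.

The domain $D$ is smooth and connected, with connected complement. Functions in $H_0^2(D)$, extended by zero, vanish on $\Lambda$. Thus, for $n=5/4$,
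$$\iota(k_1)\ge1,\qquad J(k_2)=0,\qquad\iota(k_3)\ge1\ \text{ for some }k_3>k_2.\tag{12}$$
The last assertion follows from Proposition 9.

### Part (a)

Since $a_{k_2}$ is coercive, (12) persists for constant indices near $5/4$. Choose one outside the exceptional set of Theorem 2(c), with $\chi=1$. If every TE had type $(m,0)$, then $J$ would be nondecreasing by (10), contrary to (12). So some TE has type $(0,m)$. ∎

### Part (b)

We look for an index of the form $n=1+(c-\varepsilon\psi)^{-1}$, where $0\le\psi\in C_c^\infty(D)$, $\varepsilon\ge0$ and $c>\varepsilon\max\psi$. Define the compact self-adjoint operators
$$K_\varepsilon(k)=(I-P)(k^2\operatorname{Re}R_b+\varepsilon\psi)(I-P).$$
For $f=-L_bw$, (1) gives
$$k^2a_k(w)=c\|f\|^2-(K_\varepsilon(k)f,f).$$
So $m(k)$ is the multiplicity of $c$ as an eigenvalue of $K_\varepsilon(k)$, and $J(k)$ counts its eigenvalues in $[c,\infty)$.

Let $\lambda_\varepsilon(k)$ be the largest eigenvalue. It is positive, because $(L_bw,w)<0$ for rapidly oscillating $w$. We will find a local minimum of $\lambda_\varepsilon$ at which this eigenvalue is simple.

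By (12), $\lambda_0(k_2)<4<\min(\lambda_0(k_1),\lambda_0(k_3))$. Hence $\lambda_0$ attains its minimum $c_*>0$ over $[k_1,k_3]$ at an interior point $k_*$. This is a strict local minimum. Indeed, the solutions of $\lambda_0(k)=c_*$ are TEs for the constant index $1+1/c_*$, and these are discrete.

Let $l$ be the multiplicity of $c_*$ at $k_*$. If $l=1$, take $\varepsilon=0$ and $k_0=k_*$. Suppose now that $l\ge2$.

By Rellich's theorem [K, Chapter VII], the eigenvalues near $c_*$ form analytic branches $\mu_1(k),\dots,\mu_l(k)$ with analytic orthonormal eigenvectors $f_j(k)$. Each $f_j(k_*)$ equals $qu_j$ for a transmission eigenfunction $u_j$ of the constant index $1+1/c_*$. It is therefore a nonzero real-analytic function on $D$. Choose $x_0\in D$ such that all the numbers $z_j=f_j(k_*)(x_0)$ are nonzero. Put
$$\beta=\min_j|z_j|^2,\qquad\Psi_0=(\bar z_iz_j)_{i,j},\qquad\Psi(k)=\big((\psi f_j(k),f_i(k))\big)_{i,j}.$$

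Choose $\psi$ sufficiently concentrated at $x_0$, with integral one. Then choose a sufficiently small compact interval $\mathcal I$ centred at $k_*$. We can arrange that $\|\Psi(k)-\Psi_0\|\le\beta/4$ on $\mathcal I$, that $\lambda_0>c_*$ at both endpoints, and that the $l$ branches stay separated from the rest of the spectrum.

By first-order perturbation theory, the top $l$ eigenvalues of $K_\varepsilon(k)$ agree up to $O(\varepsilon^2)$, uniformly on $\mathcal I$, with those of
$$\operatorname{diag}(\mu_j(k))+\varepsilon\Psi(k).$$
With $\Psi_0$ in place of $\Psi(k)$, the largest eigenvalue of this matrix is at least $\lambda_0(k)+\varepsilon\beta$, as its diagonal entries show. The second largest is at most $\lambda_0(k)$, because $\Psi_0$ has rank one. Hence the two largest eigenvalues of $K_\varepsilon(k)$ differ by at least $\varepsilon\beta/2-O(\varepsilon^2)$.

For small $\varepsilon>0$, the eigenvalue $\lambda_\varepsilon$ is therefore simple throughout $\mathcal I$. Since $\lambda_\varepsilon\to\lambda_0$ uniformly, it attains its minimum over $\mathcal I$ at an interior point $k_0$.

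In both cases, set $c=\lambda_\varepsilon(k_0)\ge c_*$, with $\varepsilon\max\psi<c_*$. Then $n$ is smooth and $\min n>1$. We have $m(k_0)=J(k_0)=1$, and $J(k)\ge1$ for all $k$ near $k_0$. Theorem 1 gives
$$0\le\nu(k)=1-J(k)\le0 .$$
So no phase escapes on either side of $k_0$. ∎

## References

[ACH] L. Audibert, L. Chesnel, H. Haddar, *Inside-outside duality with artificial backgrounds*, arXiv:1904.05195 (2019).

[BS] M. Sh. Birman, M. Z. Solomyak, *Quantitative analysis in Sobolev imbedding theorems and applications to spectral theory*, Amer. Math. Soc. Transl. (2) 114 (1980).

[CV] F. Cakoni, M. S. Vogelius, *Transmission eigenvalues and non-scattering*, arXiv:2602.06250 (2026).

[EP] J.-P. Eckmann, C.-A. Pillet, *Spectral duality for planar billiards*, Comm. Math. Phys. 170 (1995).

[HKM] H. Haddar, M. Khenissi, M. Mansouri, *Inside-outside duality for a class of modified transmission eigenvalues*, Inverse Probl. Imaging 17 (2023), 798–816.

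[K] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[KL] A. Kirsch, A. Lechleiter, *The inside-outside duality for scattering problems by inhomogeneous media*, Inverse Problems 29 (2013), 104011.

[LL] E. Lakshtanov, A. Lechleiter, *A factorization method and monotonicity bounds in inverse medium scattering for contrasts with fixed sign on the boundary*, arXiv:1602.02883.

[LV] E. Lakshtanov, B. Vainberg, *Sharp Weyl law for signed counting function of positive interior transmission eigenvalues*, arXiv:1401.6213.

[M] J. H. Maddocks, *Restricted quadratic forms and their applications to bifurcation and stability in constrained variational principles*, SIAM J. Math. Anal. 16 (1985).

[P] A. Pushnitski, *The Birman–Schwinger principle on the essential spectrum*, arXiv:0911.2134.

[PäS] L. Päivärinta, J. Sylvester, *Transmission eigenvalues*, SIAM J. Math. Anal. 40 (2008).

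[PS] H. Pham, P. Stefanov, *Weyl asymptotics of the transmission eigenvalues for a constant index of refraction*, arXiv:1309.3616.

[S] J. Sylvester, *Discreteness of transmission eigenvalues via upper triangular compact operators*, SIAM J. Math. Anal. 44 (2012).

**Correction to Theorem 2(b).** The statement in §2 is too strong. It should read: *for every $D$ and every definite $n$, the smallest TE has $\nu^-=m$.* This is what §5 proves, and no other result depends on part (b).
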